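\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\cO{\mathcal O}
\def\cI{\mathcal I}
\def\cT{\mathcal T}
\def\cA{\mathcal A}
\def\fn{\mathfrak n}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Durfee inequalities for Milnor and Hirzebruch--Milnor classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inequalities of Durfee type bound the Hodge-theoretic invariants of an
isolated singularity by its Milnor number. We prove such inequalities
for hypersurfaces with arbitrary singularities in a projective
manifold, with the Milnor class in place of the Milnor number. The
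Milnor class bounds the Chern characters of the higher multiplier
ideals, integrated up to any level of the Hodge filtration. The
inequality requires a twist that is independent of the hypersurface,
and it is asymptotically exact for every hypersurface.

Our second main result is a sharp bound for the adjoint ideal. On an
abelian variety of dimension $n$ no twist is needed. There, the genus
lost in resolving a reduced divisor and the signed degree of its
Hirzebruch--Milnor class at $y=0$ are both at most $2/n!$ times its
generalized Milnor number. The proofs use reduction modulo $p$.
\end{abstract}
\maketitle

\section*{Introduction}

A singular hypersurface differs from a smooth one in its topology and
in its Hodge theory. The Milnor class records the first difference
\cite{Aluffi,PP}, and the Hirzebruch--Milnor class and its spectral
refinement record the second \cite{MSS,MSS2}. Callejas-Bedregal,
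Caraballo, Morgado and Seade \cite{CCMS} reduce the Milnor and
Hirzebruch--Milnor classes of a complete intersection to those of a
hypersurface. That hypersurface can have non-isolated singularities
even when the complete intersection does not. We ask how far the
topological class controls the Hodge theory when nothing is assumed
about the singular locus.

For an isolated singularity in $\mathbb C^n$, $n\geq3$, this is
Durfee's problem \cite{Durfee}. The inequality $n!\,p_g<\mu$ has
recently been proved; see Liu, Yau and Zhang \cite{LYZ}, and their
account of the case $n=3$ and of an argument of Du. They deduce the
bound $\mu/(n+1)!$ for the spectral genus, conjectured by Eriksson and
Freixas i Montplet \cite{EF}. Isolated complete intersections are
studied in \cite{KN,Enokizono}.

Let $M$ be a complex projective manifold of dimension $n$, with a very
ample line bundle $H$. Let $X$ be any effective divisor, and put
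$L=\cO_M(X)$. We write $\langle\,\cdot\,\rangle$ for integration over
$M$. The Milnor class $\mathcal M(X)$, pushed forward to $M$,
determines classes $m_k\in H^{2k}(M)$ by
\begin{equation}\label{f:mk}
c(TM)^{-1}\cap\mathcal M(X)=\sum_k(-1)^{n-k}m_k\cap[M].
\end{equation}
On the Hodge-theoretic side we use the higher multiplier ideals
$\cI_\gamma$, $\gamma\geq0$, which form Saito's microlocal
$V$-filtration \cite{SaitoV,SY}. Their successive quotients are
locally the Hodge graded pieces of the vanishing cycles, from which the
spectral Hirzebruch--Milnor class is built. Put
\[
\mathcal G_\beta(X)=\int_0^\beta\ch(\cO_M/\cI_\gamma)\,e^{\gamma L}\,d\gamma .
\]
For isolated singularities, $\langle m_n\rangle$ is the sum of the
Milnor numbers and $\langle\mathcal G_1(X)\rangle$ is the sum of the
spectral genera. We prove that
\[
\bigl\langle\mathcal G_\beta(X)\,e^A\bigr\rangle
\leq\sum_{k=1}^n\frac{\beta^{k+1}}{(k+1)!}\,\langle m_k\,e^A\rangle
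\qquad(\beta>0)
\]
whenever $A-\kappa(1+\beta)H$ is nef (Theorem~\ref{t:main}). The
constant $\kappa$ depends only on $(M,H)$. The divisor may be
nonreduced, and $L$ need not be positive. For every $X$, the two
classes being compared have the same leading term in each degree as
$\beta\to\infty$ (Proposition~\ref{p:sharp}).

Our second main result involves no integration over $\gamma$. For
reduced $X$, with adjoint ideal $\operatorname{adj}(X)$, and for
$A-2\kappa H$ nef,
\[
\bigl\langle\ch(\cO_M/\operatorname{adj}(X))\,e^{L+A}\bigr\rangle
\leq\sum_{k=1}^n\frac1{k!}\,\bigl\langle(2m_k-Lm_{k-1})\,e^A\bigr\rangle
\]
(Theorem~\ref{t:adjoint}). Two smooth divisors meeting transversally
give equality. Because $\kappa$ is independent of $X$, both theorems
hold with $A=0$ on an abelian variety. In that case, for a resolution
$\widetilde X$ of $X$,
\[
\chi(\omega_X)-\chi(\omega_{\widetilde X})\leq\frac{2\mu(X)}{n!},
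\qquad
(-1)^{n-1}\deg\mathcal M_{0*}(X)\leq\frac{2\mu(X)}{n!}
\]
(Corollary~\ref{c:abelian}). Here $\mu(X)=\deg\mathcal M(X)$ is
Parusi\'nski's generalized Milnor number \cite{Par}, and
$\mathcal M_{y*}$ is the Hirzebruch--Milnor class.

The use of differential operators in characteristic $p$ and the Cartier
isomorphism in Durfee's problem is found in \cite{LYZ}. The proof of
Theorem~\ref{t:adjoint} is a global form of that idea.
Theorem~\ref{t:main} needs operators of order greater than $p$. We
apply them to $f^z$, where $f$ is a local equation of $X$, and count
the resulting polynomials in $z$ twice. Their leading coefficients
give the Milnor class. Their first nonzero Taylor coefficients at the
points of $\mathbb F_p$ lie in Frobenius powers of the $\cI_\gamma$
(Proposition~\ref{p:taylor}). This step adapts the conjugate
filtration of Ogus and Vologodsky \cite{OV}. Hermite interpolation
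then compares the two counts.

The results do not improve the bounds of \cite{LYZ} for an isolated
singular point, and they do not settle the conjecture of Kerner and
N\'emethi \cite{KN} for complete intersections. We also do not know
whether the factor $2$ can be removed from the bound for
$\mathcal M_{0*}$.

\section{Milnor classes and higher multiplier ideals}

Write $X=Z(s)$ with $s\in H^0(M,L)$, and put $U=M\setminus X$. Locally
$s$ is a function $f$. A line bundle and its first Chern class are
denoted by the same letter, and pull-backs of classes are left
implicit.

\subsection{The blow-up of the singular scheme}

Let $\cT$ be the bundle of differential operators of order at most one
on $L$. It is an extension of $TM$ by $\cO_M$. Fix $c\geq1$ such that
$TM\otimes H^c$ is ample. Then $\cT\otimes H^c$ is ample, whatever $L$
is.

Applying operators to $s$ gives a surjection $\cT\to J\otimes L$,
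where $J=(f,\partial_1f,\dots,\partial_nf)$. Thus the blow-up
$b:\widehat M\to M$ of $J$ embeds in the bundle $\mathbb P(\cT)$ of
rank-one quotients. If $R$ is its exceptional divisor, the
tautological class restricts to $\xi=L-R$, and $\xi+cH$ is ample.

As in \cite{CCMS}, put
$\mathcal M(X)=(-1)^{n-1}(c^{FJ}(X)-c^{SM}(X))$. In the homology of $M$,
\[
c^{FJ}(X)=c(TM)\frac{L}{1+L}\cap[M],\qquad
c^{SM}(X)=c(TM)\cap b_*\Bigl(\frac{\xi}{1+\xi}\cap[\widehat M]\Bigr).
\]
The second formula is Aluffi's \cite{Aluffi} and does not require $X$
to be reduced. Hence
\begin{equation}\label{f:aluffi}
m_k=L^k-b_*\xi^k .
\end{equation}

The next lemma is used only in Section~\ref{s:HM}. For isolated
singularities it is part of Teissier's theory of polar curves
\cite{Teissier}.

\begin{lemma}\label{l:polar}
If $X$ is reduced, with strict transform $\widehat X\subset\widehat M$,
then $\widehat X-(2\xi-L)$ is the class of an effective cycle.
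\end{lemma}

\begin{proof}
Let $S$ be a prime divisor of the normalization of $\widehat M$ lying
over $\operatorname{Sing}X$, with valuation $v$ and local equation $t$.
Since $2\xi-L=L-2R$, it suffices to show that $v(f)\leq2v(J)$.

Work at a general point of $S$. Choose coordinates
$(x_1,\dots,x_k,y)$ on $M$ in which the image of $S$ is $\{x=0\}$. Put
$a=v(f)-v(J)$ and $a'=\min_iv(x_i)$. Then $1\leq a'\leq v(J)$, so it is
enough to exclude $a>a'$.

If $a>a'$, some partial derivative $g$ of $f$ has $v(g)=v(J)$. Write
\[
df/g=\sum\eta_i\,dx_i+\sum\zeta_l\,dy_l .
\]
This form equals $(f/g)\,df/f$ and lies in $t^a\Omega^1(\log S)$. The
$dx_i$ lie in $t\,\Omega^1(\log S)$, and the $dy_l$ are part of a frame.
Hence $\zeta|_S=0$, and we may assume $\eta_1=1$. The map
$S\to\mathbb P(\cT)$ is finite, and $x$, $f/g$ and $\zeta$ vanish on $S$.
Therefore $(t,\eta_2,\dots,\eta_k,y)$ are coordinates. With
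$u=\sum\eta_ix_i$ we have
\[
df/g=du-\sum_{i\geq2}x_i\,d\eta_i+\sum\zeta_l\,dy_l .
\]
The coefficient of $dt/t$ and the equality $u|_S=0$ give $v(u)\geq a$.
The coefficients of the $d\eta_i$ then give $v(x_i)\geq a$ for
$i\geq2$. It follows that $v(x_1)\geq a$, a contradiction.
\end{proof}

\subsection{Higher multiplier ideals}

Let $B_f=\bigoplus_j\cO_M\partial_t^j\delta$ be the direct image of
$\cO_M$ under the graph of $f$. It carries the filtration $F$ by degree
in $\partial_t$ and the Kashiwara--Malgrange filtration $V$, with
$\partial_tt-\alpha$ nilpotent on $\gr_V^\alpha$. For an integer
$j\geq0$ and $0\leq\alpha<1$, define $\cI_{j+\alpha}\subset\cO_M$ by
\[
\gr^F_jV^{>\alpha}B_f=\cI_{j+\alpha}\,\partial_t^j\delta .
\]
These ideals are independent of the local equation; in the notation of
\cite{SaitoV}, $\cI_\gamma=\widetilde V^{>\gamma}\cO_M$. For $\gamma<1$
they are the multiplier ideals $\mathcal J(\gamma X)$ \cite{BS}.

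Choose a log resolution $\pi:Y\to M$ by blowing up smooth centres over
$X$. Put $D=\pi^*X$, $E=D_{\rm red}$ and
$N_\alpha=\cO_Y(-E-\lfloor\alpha D\rfloor)$. Let $\eta_1,\dots,\eta_n,\sigma$
be the local frame of $\cT$ given by $\partial_1,\dots,\partial_n$ and
the identity. The connection for which $s$ is flat defines a global
section
\[
\theta=\sum_i dx_i\otimes\eta_i-\frac{df}f\otimes\sigma
\quad\text{of}\quad\Omega^1_Y(\log E)\otimes\pi^*\cT .
\]
Multiplication by $\theta$ is the differential of a complex
$K_{j,\alpha}$ with terms
\[
K^q_{j,\alpha}=\Omega_Y^q(\log E)\otimes N_\alpha\otimes
\pi^*\Sym^{j+q-n}\cT .
\]
Over $U$ it is a Koszul resolution of $\omega_U\otimes L^j$, placed in
degree $n$, through $\sigma\mapsto f$ and $\eta_i\mapsto\partial_if$.
The following consequence of Saito's theory is known; compare
\cite{CM}.

\begin{proposition}\label{p:koszul}
One has $R^q\pi_*K_{j,\alpha}=0$ for $q\neq n$, and restriction to $U$
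induces an isomorphism
$R^n\pi_*K_{j,\alpha}\simeq\omega_M\otimes L^j\otimes\cI_{j+\alpha}$.
\end{proposition}

\begin{proof}
The statement is local on $M$. Use right modules, and put $g=f\circ\pi$.
By the normal crossing calculation \cite[Proposition~3.5]{MHM},
$F_jV^{>\alpha}B_g$ is generated from
$\omega_Y(-\lfloor\alpha D\rfloor)\delta$ by the operators of order at
most $j$ in $\mathcal D_Y[t\partial_t]$. Thus $\gr^FV^{>\alpha}B_g$ is
$\omega_Y(-\lfloor\alpha D\rfloor)$ tensored with the Rees algebra of
$(g,\partial_1g,\dots,\partial_ng)$.

For $g=\prod y_i^{a_i}$, this algebra is the quotient of
$\Sym(TY)[\sigma]$ by the regular sequence formed by
$y_i\partial_{y_i}-a_i\sigma$ for $a_i>0$ and $\partial_{y_i}$ for
$a_i=0$. Tensoring its Koszul resolution over $\Sym TY$ with
$\pi^*\Sym TM$ shows that the graded direct image of $V^{>\alpha}B_g$
is $\bigoplus_jR\pi_*K_{j,\alpha}[n]$.

Projective direct images of Hodge modules are strict for the pair
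$(F,V)$ \cite[3.3.17 and 5.3.1]{MHP}. The cohomology sheaves of this
complex are therefore $\gr^FV^{>\alpha}\mathcal H^i\pi_+B_g$. By the
decomposition theorem, $B_f$ is a summand of $\mathcal H^0\pi_+B_g$,
and everything else is supported on $t=0$. Such modules have
$V^{>0}=0$.
\end{proof}

Let $\rho\geq1$ be such that $\cO_M$ is $\rho$-regular with respect to
$H$. We use the following fact, valid over any field
\cite[Corollary~3.2]{Arapura}:
\begin{equation}\label{f:resolution}
\parbox{0.85\textwidth}{an $m$-regular sheaf has a left resolution
whose $l$th term is a sum of copies of $H^{-m-l\rho}$.}
\end{equation}
A sheaf is called \emph{acyclic} if its higher cohomology vanishes.

\begin{lemma}\label{l:vanishing}
There is a constant $c_1$, depending only on $(M,H)$, such that
$\cI_\gamma\otimes B$ is acyclic for every line bundle $B$ with
$B-\gamma L-c_1(1+\gamma)H$ ample.
\end{lemma}

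\begin{proof}
Write $\gamma=j+\alpha$. Increasing $\alpha$ slightly, we may assume
that it is rational. The logarithmic Akizuki--Nakano theorem
\cite{AMPW} states that
$H^i(\Omega^q_Y(\log E)(-E)\otimes N)=0$ for $i+q>n$ if $N-\Delta$ is
ample for some $\mathbb Q$-divisor $\Delta$ supported on $E$ with
coefficients in $[0,1)$. Take $\Delta=\{\alpha D\}+\epsilon E'$, where
$E'\geq0$ is supported on $E$ and $-E'$ is $\pi$-ample. We obtain
\begin{equation}\label{f:AN}
H^i\bigl(\Omega_Y^q(\log E)\otimes N_\alpha\otimes\pi^*B'\bigr)=0
\qquad(i+q>n,\quad B'-\alpha L\text{ ample}).
\end{equation}

By Proposition~\ref{p:koszul}, it suffices to prove that
$K^q_{j,\alpha}\otimes\pi^*(B\otimes\omega_M^{-1}\otimes L^{-j})$ has no
cohomology in degrees above $n-q$. The symmetric powers of $\cT$ that
occur are filtered by the bundles $\Sym^lTM$, $l\leq j$. Since
$TM\otimes H^c$ is ample, the regularity of these bundles is bounded by
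a linear function of $j$ depending only on $(M,H)$. Resolve them by
\eqref{f:resolution}. The resolutions remain exact on $Y$, and
\eqref{f:AN} applies to their first $n+1$ terms when $c_1$ is large
enough.
\end{proof}

We enlarge $c_1$ so that $c_1H-K_M$ is nef. Line bundles form a lattice
in $N^1(M)_{\mathbb R}$. Hence there is $c_2$ such that, for every real
class $x$, some line bundle $B$ makes both $x-B$ and $B-x+c_2H$ ample.
Put
\[
\kappa=c+c_1+c_2+n+n\rho .
\]

\section{The comparison in characteristic $p$}

Fix $\beta>0$ and a rational class $A$ with $A-\kappa(1+\beta)H$ ample.
Choose a line bundle $A'$ of class $qA$, with $q\geq1$, and put
$A_p=(A')^{\lfloor p/q\rfloor}$.

\subsection{Reduction and vanishing}

Only finitely many ideals $\cI_{j+\alpha}$ and complexes $K_{j,\alpha}$
occur with $j+\alpha\leq\beta$. Spread out all the data over a finitely
generated subring of $\mathbb C$, which we enlarge finitely many times
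below. By generic freeness we may assume that the $\cO_M/\cI_\gamma$
and all the $\cO_M/J^i$ are flat over it. We may also assume that $M$
and $(Y,E)$ have good reduction, and that Proposition~\ref{p:koszul}
and the $\rho$-regularity of $\cO_M$ hold on every fibre.

We work on geometric fibres over closed points, of characteristic
$p\to\infty$, and keep the same notation. In this section $F$ is the
absolute Frobenius. It is flat on $M$, so $F^*\cI$ is the ideal
$\cI^{[p]}$ generated by the $p$th powers of the sections of $\cI$.

\begin{lemma}\label{l:serre}
In characteristic zero, fix a finitely generated graded
$\Sym\cT$-module $\mathcal S$, a free abelian group $\Gamma$ of finite
rank mapping to $\operatorname{Pic}M$, and a compact set
$\Sigma\subset\Gamma_{\mathbb R}$ of ample classes. For $p\gg0$, the
reduction of $\mathcal S_i\otimes H^{ci}\otimes N$ is acyclic for all
$i\geq0$ and all $N\in\Gamma\cap p\Sigma$.
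\end{lemma}

\begin{proof}
The set $\Sigma$ lies in a rational polyhedral cone whose nonzero
elements are ample. Let $N_1,\dots,N_r$ generate its monoid of lattice
points. The sum of the sheaves
$\mathcal S_i\otimes H^{ci}\otimes N_1^{a_1}\otimes\dots\otimes N_r^{a_r}$
is finitely generated over the symmetric algebra of the ample bundle
$(\cT\otimes H^c)\oplus N_1\oplus\dots\oplus N_r$. We may assume that
the sum is flat and the bundle is ample over the base ring. Serre
vanishing over that ring, followed by base change, gives acyclicity on
every fibre once $i+\sum a_l$ is large. For $N\in p\Sigma$, the sum
$\sum a_l$ tends to infinity with $p$.
\end{proof}

The next argument follows Arapura's treatment of Frobenius amplitude
\cite{Arapura}.

\begin{lemma}\label{l:count}
Uniformly for integers $0\leq i\leq\beta p$, with $\gamma=i/p$,
\[
h^0\bigl(\cI_\gamma^{[p]}\otimes L^i\otimes A_p\bigr)
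=p^n\bigl\langle\ch(\cI_\gamma)\,e^{\gamma L+A}\bigr\rangle+O(p^{n-1}).
\]
\end{lemma}

\begin{proof}
Put $x_\gamma=\gamma L+A-nH$. Cover $[0,\beta]$ by finitely many closed
intervals, on each of which a single line bundle $B$ makes
$x_\gamma-B$ and $B-x_\gamma+c_2H$ ample. By Lemma~\ref{l:vanishing}
and the choice of $\kappa$, the sheaves
$\cI_\gamma\otimes B\otimes H^{-l\rho}$, $0\leq l\leq n$, are acyclic.
There are finitely many of them, so we may assume this on every fibre.

Write $L^i\otimes A_p=B^p\otimes H^{np}\otimes N$. Then
$N/p=x_\gamma-B+O(1/p)$. Lemma~\ref{l:serre}, with $\mathcal S=\cO_M$
in degree zero, shows that $N\otimes H^{lp}$ is acyclic for
$0\leq l\leq n$. Thus the vector bundle
$\mathcal F=F_*(H^{np}\otimes N)$ is $0$-regular. Tensor its resolution
\eqref{f:resolution} with $\cI_\gamma\otimes B$. It follows that
\[
\cI_\gamma\otimes B\otimes\mathcal F
=F_*\bigl(\cI_\gamma^{[p]}\otimes L^i\otimes A_p\bigr)
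\]
is acyclic. Since $F^*$ multiplies $\ch_k$ by $p^k$, Riemann--Roch
gives the formula.
\end{proof}

\subsection{Taylor coefficients}

In this subsection replace $M$ by an affine open subset of a fibre,
with \'etale coordinates $x_1,\dots,x_n$ and an equation $f$ for $X$.
Differentiating the symbol $f^z$ gives commuting operators
\[
\nabla_l=\partial_l+z\,\partial_lf/f\qquad\text{on }\cO(U)[z].
\]
Let $\mathcal N$ be the span of the elements $\nabla^ag$, with
$a\in\mathbb N^n$ and $g\in\cO(M)[z]$. It is stable under the
$\nabla_l$ and under multiplication by $\cO(M)[z]$.

\begin{proposition}\label{p:taylor}
Let $i=jp+k<\beta p$, with $j\geq0$ and $0\leq k<p$. If
$w\in\mathcal N$ satisfies
$w\equiv(z-k)^jw_j$ modulo $(z-k)^{j+1}$, with $w_j\in\cO(U)$, then
\[
f^iw_j\in\cI_{i/p}^{[p]} .
\]
\end{proposition}

\begin{proof}
Put $\sigma=z-k$ and $\alpha=k/p$. On $Y$ consider the complex
\[
C^\bullet=\Omega^\bullet_Y(\log E)(-E-kD)[u_1,\dots,u_n,\sigma],
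\qquad
d_C=d+\sigma\frac{df}f-\sum_lu_l\,dx_l .
\]
Let $\nabla'_l=f^k\nabla_lf^{-k}=\partial_l+\sigma\,\partial_lf/f$.
Define a $\sigma$-linear map $e:C^n|_U\to\omega_U[\sigma]$ by
$e(g\,u^a\,dx)=(\nabla'^{\,a}g)\,dx$. It vanishes on boundaries. We have
$C^n=\omega_Y(-kD)[u,\sigma]$. Hence, if $w=\sum\nabla^ag_a$, then
\begin{equation}\label{f:representative}
f^kw\,dx=e\Bigl(\sum_af^kg_a\,u^a\,dx\Bigr)\in e\bigl(\mathbb H^n(Y,C)\bigr).
\end{equation}

Let $\fn=(u_1^p,\dots,u_n^p,\sigma)$, with $\fn^r=(1)$ for $r\leq0$.
Filter $C$ by the subcomplexes
\[
G^mC^q=\{\omega\in\fn^{m+q-n}C^q:\ d_C\omega\in\fn^{m+q-n+1}C^{q+1}\}.
\]
Thus $G^0C=C$ and $G^mC^n=\fn^mC^n$. This is a shift of the d\'ecalage
of the $\fn$-adic filtration. By \cite[1.3.4]{Deligne}, $\gr^m_GC$ maps
quasi-isomorphically to the complex with terms
\begin{equation}\label{f:row}
\mathcal H^q\bigl(\fn^{m+q-n}C/\fn^{m+q-n+1}C\bigr)
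\end{equation}
and with the connecting homomorphisms as differentials.

To compute this complex, put
$\varepsilon_l=\sum_{r<p}(u_lx_l)^r/r!$ and
$\varepsilon=\prod_l\varepsilon_l$. These are units modulo every power
of $\fn$. Wilson's theorem gives
$d\varepsilon_l=(u_l\varepsilon_l+u_l^px_l^{p-1})\,dx_l$, so
\[
\varepsilon^{-1}d_C\,\varepsilon
=d+\sigma\frac{df}f+\sum_lu_l^p\,x_l^{p-1}\varepsilon_l^{-1}\,dx_l .
\]
On $\fn^rC/\fn^{r+1}C$ this differential is $d$. The logarithmic
Cartier isomorphism, in the twisted form of \cite[Lemma~3.3]{Hara},
reads
\[
\Omega^q_Y(\log E)\otimes N_\alpha\ \simeq\
\mathcal H^q\bigl(\Omega_Y^\bullet(\log E)(-E-kD)\bigr),
\]
because $\lceil(E+kD)/p\rceil=E+\lfloor\alpha D\rfloor$. It is
multiplicative, and sends $g$, $dx_l$ and $df/f$ to the classes of
$g^p$, $x_l^{p-1}dx_l$ and $df/f$. Modulo $\fn$ we have
$\varepsilon_l^{-1}=\sum_{r<p}(-u_lx_l)^r/r!$, and
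$x_l^{p-1+r}dx_l$ is exact for $0<r<p$. The connecting homomorphism
therefore corresponds to multiplication by
$\sigma\,df/f+\sum u_l^p\,dx_l$. With $\eta_l=-u_l^p$, this is
$-\theta$. As a complex of abelian sheaves, \eqref{f:row} is thus a
direct sum of copies of $K_{m,\alpha}$, one for each monomial $u^a$
with all $a_l<p$.

Since $\nabla_l'^{\,p}\equiv\partial_l^p=0$ modulo $\sigma$, the map $e$
sends $G^mC^n$ into $\sigma^m\omega_U[\sigma]$. Taking the coefficient
of $\sigma^mdx$ defines
\[
e_m:\mathbb H^n(Y,\gr_G^mC)\longrightarrow\cO(U).
\]
Let $m\leq j$. By Proposition~\ref{p:koszul}, an element of the source
is a family $(h_a)$ with $h_a\in f^{-m}\cI_{m+\alpha}$. Over $U$ it is
represented by
\[
\varepsilon\,\sigma^m\sum_ah_a^p\,u^a\,(x_1\cdots x_n)^{p-1}dx .
\]
As $\partial_l^r(x_l^{p-1+r})=0$ for $0<r<p$, only the constant term of
$\varepsilon$ contributes to $e_m$. Hence
\[
e_m\bigl((h_a)\bigr)=\sum_ah_a^p\,\partial^a(x_1\cdots x_n)^{p-1}.
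\]
The functions $\partial^a(x_1\cdots x_n)^{p-1}$ form a basis of
$\cO(U)$ over its subring of $p$th powers. Therefore $e_m$ is
injective, with image in $f^{-mp}\cI_{m+\alpha}^{[p]}$.

Suppose that $f^kw\,dx$ is the image of a class in
$\mathbb H^n(Y,G^mC)$, with $m<j$. Its coefficient of $\sigma^m$ is zero.
By the injectivity of $e_m$, the class maps to zero in
$\mathbb H^n(Y,\gr^m_GC)$, and so it lifts to
$\mathbb H^n(Y,G^{m+1}C)$. Starting from \eqref{f:representative}, we
reach $m=j$. Then $f^kw_j$ lies in the image of $e_j$, as required.
\end{proof}

\section{A Durfee inequality for the Milnor class}

\begin{theorem}\label{t:main}
Let $X$ be an effective divisor on $M$, let $\beta>0$, and let
$A\in N^1(M)_{\mathbb R}$ be such that $A-\kappa(1+\beta)H$ is nef. Then
\begin{equation}\label{f:main}
\int_0^\beta\bigl\langle\ch(\cO_M/\cI_\gamma)\,e^{\gamma L+A}\bigr\rangle\,d\gamma
\leq\sum_{k=1}^n\frac{\beta^{k+1}}{(k+1)!}\,\langle m_k\,e^A\rangle .
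\end{equation}
\end{theorem}

\begin{proof}
By continuity we may assume that $A$ is rational and
$A-\kappa(1+\beta)H$ is ample. Reduce modulo $p\gg0$ as in Section~2.

An operator $\tau\in\cT$ with symbol $v\in TM$ acts on $\cO_U[z]$ by
$v+z\,\tau(s)/s$. Locally $\partial_l$ acts by $\nabla_l$, and the
identity of $L$ acts by $z$. This action extends to the enveloping
algebra $\mathcal P$ of the Lie algebroid $\cT$, which is filtered with
$\gr\mathcal P=\Sym\cT$. For $P\in\mathcal P_{\leq i}$, the polynomial
$P\cdot1$ has degree at most $i$ and lies locally in $\mathcal N$. Its
coefficient of $z^i$, multiplied by $s^i$, is the image of the symbol of
$P$ under $\Sym^i\cT\to J^i\otimes L^i$.

Put $m=\lceil\beta p\rceil$. The map $P\mapsto P\cdot1$ is left
$\cO_M$-linear, so we may define
\[
W=\operatorname{im}\bigl(H^0(M,A_p\otimes\mathcal P_{\leq m-1})
\longrightarrow H^0(U,A_p)[z]\bigr).
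\]
We count $W$ in two ways.

First filter $W$ by degree in $z$. Apply Lemma~\ref{l:serre}, with
$N=A_p\otimes H^{-ci}$, to $\Sym\cT$, to its quotient
$\bigoplus J^i\otimes L^i$, and to the kernel. For $i<m$, it shows that
$J^i\otimes L^i\otimes A_p$ is acyclic and that both maps
\[
H^0(A_p\otimes\mathcal P_{\leq i})\to H^0(A_p\otimes\Sym^i\cT)
\to H^0(J^i\otimes L^i\otimes A_p)
\]
are surjective. Hence
\begin{equation}\label{f:lower}
\dim W\geq\sum_{i<m}\chi(J^i\otimes L^i\otimes A_p)
=p^{n+1}\int_0^\beta\frac{(\gamma\xi+A)^n}{n!}\,d\gamma+O(p^n).
\end{equation}
For the equality, compute the Euler characteristics in characteristic
zero. There $Rb_*\cO(i\xi)=J^i\otimes L^i$ for all but finitely many
$i\geq0$.

Next let $W_i\subset W$ consist of the polynomials divisible by
$\prod_{0\leq l<i}(z-l)$. Then $W_0=W$, and $W_m=0$ because all degrees
are less than $m$. If $i=jp+k$ with $0\leq k<p$, this product vanishes
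to order exactly $j$ at $z=k$. By Proposition~\ref{p:taylor}, the map
$w\mapsto s^iw_j$ sends $W_i$ to
$H^0(\cI_{i/p}^{[p]}\otimes L^i\otimes A_p)$. Its kernel is $W_{i+1}$.
Lemma~\ref{l:count} now gives
\begin{equation}\label{f:upper}
\dim W\leq
p^{n+1}\int_0^\beta\bigl\langle\ch(\cI_\gamma)\,e^{\gamma L+A}\bigr\rangle\,d\gamma
+O(p^n).
\end{equation}

Compare \eqref{f:lower} and \eqref{f:upper}, and let $p\to\infty$. The
left side of \eqref{f:main} is then at most
\[
\int_0^\beta\bigl\langle(e^{\gamma L}-b_*e^{\gamma\xi})\,e^A\bigr\rangle\,d\gamma .
\]
By \eqref{f:aluffi}, this is the right side.
\end{proof}

The coefficients in \eqref{f:main} are determined by the behaviour at
high levels.

\begin{proposition}\label{p:sharp}
For every $X$, the component of $\mathcal G_\beta(X)$ in $H^{2k}(M)$ is
\[
\frac{\beta^{k+1}}{(k+1)!}\,m_k+O(\beta^k)\qquad(\beta\to\infty).
\]
\end{proposition}

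\begin{proof}
By Proposition~\ref{p:koszul} and the properness of $\pi$, the module
$\bigoplus_j\cI_{j+\alpha}\otimes L^j$ is finitely generated over
$\Sym\cT$. It defines a coherent sheaf of generic rank one on
$\widehat M$, and only finitely many such sheaves occur as $\alpha$
varies. Grothendieck--Riemann--Roch gives
$\ch_k(\cI_{j+\alpha}\otimes L^j)=j^k\,b_*\xi^k/k!+O(j^{k-1})$. Thus the
component of $\ch(\cO_M/\cI_\gamma)e^{\gamma L}$ in $H^{2k}(M)$ is
$\gamma^km_k/k!+O(\gamma^{k-1})$. Integrate.
\end{proof}

\subsection{Examples}

\begin{example}
Let $X=dX_0$ with $X_0$ smooth. Then $\xi=X_0$ and
$\cI_{j+\alpha}=\cO_M(-(j(d-1)+\lfloor\alpha d\rfloor)X_0)$. Therefore
$\ch(\cI_{j+\alpha})e^{(j+\alpha)L}=e^{(j+\{\alpha d\})X_0}$. Since
$\{\alpha d\}$ is uniformly distributed in $[0,1)$, equality holds in
\eqref{f:main} for every integer $\beta$.
\end{example}

\begin{example}
An isolated hypersurface singularity in $\mathbb C^n$ has a projective
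model with no other singular point. For this model \eqref{f:main} reads
\[
\int_0^\beta\dim(\cO/\cI_\gamma)\,d\gamma\leq\frac{\beta^{n+1}\mu}{(n+1)!}.
\]
At $\beta=1$ the left side is the spectral genus, and we recover the
non-strict form of \cite[Corollary~3]{LYZ}.
\end{example}

\begin{example}
Consider an isolated complete intersection singularity defined by $r$
equations in $\mathbb C^N$. Let $\mu_k$ be the Milnor number of $r-k$
general linear combinations of the equations. The projective model of
\cite[\S3]{CCMS} has a Cayley--Bedregal hypersurface
$X\subset\mathbb P^N\times\mathbb P^{r-1}$, singular along a linear
subspace of one fibre. With $h$ the hyperplane class of that fibre,
their formula is
\[
\mathcal M(X)=\mu_0[pt]+\sum_{k\geq1}(-1)^k\mu_k(1+h)^{k-1}\cap[\mathbb P^k].
\]
Here $c(TM)$ restricts to $(1+h)^r$, so \eqref{f:mk} gives
\[
m_{n-l}\cap[M]=\sum_{k=l}^{r-1}\binom{r-l}{k-l}\mu_k\,[\mathbb P^l].
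\]
The right side of \eqref{f:main} is therefore a positive combination of
the $\mu_k$, and $\kappa$ depends only on $N$ and $r$.
\end{example}

\section{Adjoint ideals and Hirzebruch--Milnor classes}\label{s:HM}

\subsection{The inequality for reduced divisors}

Let $X$ be reduced, and choose $\pi$ so that its strict transform
$\widetilde X\subset Y$ is smooth. For $G=\widetilde X$ or $G=E$, define
an ideal $\cA$ by
\[
\pi_*\omega_Y(G)=\omega_M(X)\otimes\cA .
\]
The first choice gives $\operatorname{adj}(X)$, and the second gives
$\mathcal J((1-\epsilon)X)$ for small $\epsilon>0$. Both ideals contain
$f$ and are trivial at the smooth points of $X$.

\begin{theorem}\label{t:adjoint}
Let $X$ be reduced and let $A-2\kappa H$ be nef. For either choice of
$\cA$,
\begin{align*}
\bigl\langle\ch(\cO_M/\cA)\,e^{L+A}\bigr\rangle
&\leq\sum_{k=1}^n\frac1{k!}
\bigl\langle\bigl(L^k-b_*(\widehat X\cdot\xi^{k-1})\bigr)e^A\bigr\rangle\\
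&\leq\sum_{k=1}^n\frac1{k!}\bigl\langle(2m_k-Lm_{k-1})\,e^A\bigr\rangle .
\end{align*}
\end{theorem}

\begin{proof}
We may assume that $A$ is rational and $A-2\kappa H$ is ample. Use the
notation of Section~2 with $\beta=1$.

The sheaf $\omega_M\otimes L\otimes\cA\otimes B$ is acyclic for ample
$B$. For $G=E$ this is Nadel vanishing. For $G=\widetilde X$ it follows
from the theorems of Kodaira and Grauert--Riemenschneider and the
sequence
\begin{equation}\label{f:adjoint}
0\to\omega_M\to\omega_M(X)\otimes\operatorname{adj}(X)
\to\pi_*\omega_{\widetilde X}\to0 ;
\end{equation}
see \cite[Chapter~9]{Lazarsfeld}. Thus $\cA$ satisfies the conclusion of
Lemma~\ref{l:vanishing} with $\gamma=1$. The proof of
Lemma~\ref{l:count} uses no other property of the ideal, so
\begin{equation}\label{f:adj-upper}
h^0(\cA^{[p]}\otimes L^p\otimes A_p)
=p^n\bigl\langle\ch(\cA)\,e^{L+A}\bigr\rangle+O(p^{n-1}).
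\end{equation}

Choose $r\geq0$ and a section $\varphi$ of $\cA(X)\otimes H^r$ with a
pole along every component of $X$. Spread out these data so that the
poles and the definition of $\cA$ persist on the fibres, the fibres of
$X$ are reduced, and all the $\cO_X/J^i\cO_X$ are flat.

The Cartier operator $\mathcal C$ preserves $\omega_Y(G)$. For local
sections $g\in\cA$ and $h\in\cO_M$, it follows that
\[
\mathcal C(hgf^{p-1}dx)=f\,\mathcal C(hg\,dx/f)\in\cA\,dx .
\]
Taking monomials for $h$ extracts the coefficients of $gf^{p-1}$ over
the $p$th powers. Hence $gf^{p-1}\in\cA^{[p]}$. The sheaf of rational
functions $\mathcal K=\cA^{[p]}(pX)$ therefore contains
$\cA(X)\supset\cO_M$. It is locally generated by $p$th powers, so it is
stable under vector fields.

Let $\mathcal D_{\leq i}$ be the differential operators of order at most
$i<p$. Applying them to $\varphi$ gives a left $\cO_M$-linear map
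\[
\mathcal D_{\leq i}\otimes H^{-r}\longrightarrow\mathcal K\cap\cO_M((i+1)X).
\]
The polar coefficient of order $i+1$ is $(-1)^ii!$ times that of
$\varphi$, multiplied by the image of the symbol under
$\Sym^iTM\to J^i\cO_X\otimes L^i$. The first two factors are
non-zero-divisors on $X$. Apply Lemma~\ref{l:serre} to $\Sym TM$, to its
quotient $\bigoplus J^i\cO_X\otimes L^i$, and to the kernel. As in
\eqref{f:lower}, global sections of the twisted quotient lift to
operators. Filtering by pole order gives
\begin{align*}
h^0(\mathcal K\otimes A_p)
&\geq h^0(A_p)+\sum_{i<p}\chi(J^i\cO_X\otimes L^i\otimes H^{-r}\otimes A_p)\\
&=p^n\Bigl(\frac{A^n}{n!}
+\int_0^1\frac{\widehat X\cdot(\gamma\xi+A)^{n-1}}{(n-1)!}\,d\gamma\Bigr)
+O(p^{n-1}),
\end{align*}
since $\widehat X$ is the blow-up of $J\cO_X$. Together with
\eqref{f:adj-upper}, this proves the first inequality.

The classes $\gamma\xi+A$ are nef for $0\leq\gamma\leq1$. By
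Lemma~\ref{l:polar}, replacing $\widehat X$ by $2\xi-L$ does not increase
the integral. The second inequality follows, because
\eqref{f:aluffi} gives
$L^k-b_*((2\xi-L)\xi^{k-1})=2m_k-Lm_{k-1}$.
\end{proof}

\begin{example}
Let $X=X_1+X_2$, with smooth components meeting transversally. Then
$\operatorname{adj}(X)$ is the ideal of $X_1\cap X_2$, so
\[
\ch(\cO_M/\operatorname{adj}(X))\,e^L=(e^{X_1}-1)(e^{X_2}-1).
\]
Also $m_k=L^k-\sum_{i=0}^kX_1^iX_2^{k-i}$, whence
$2m_k-Lm_{k-1}=L^k-X_1^k-X_2^k$ for $k\geq1$. Both inequalities of
Theorem~\ref{t:adjoint} are equalities for the adjoint ideal.
\end{example}

\subsection{Abelian varieties}

We use the convention $\mathcal M_{y*}=T^{\rm vir}_{y*}-T_{y*}$ of
\cite{MSS,CCMS}.

\begin{corollary}\label{c:abelian}
If $M$ is an abelian variety, Theorems~\ref{t:main}
and~\ref{t:adjoint} hold for every nef class $A$. In particular
\[
\langle\mathcal G_\beta(X)\rangle\leq\frac{\beta^{n+1}}{(n+1)!}\,\mu(X)
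\]
for every effective divisor $X$ and every $\beta>0$. If $X$ is reduced,
then
\[
\chi(\omega_X)-\chi(\omega_{\widetilde X})\leq\frac{2\mu(X)}{n!},
\qquad
(-1)^{n-1}\deg\mathcal M_{0*}(X)\leq\frac{2\mu(X)}{n!}.
\]
\end{corollary}

\begin{proof}
Suppose first that $A$ is ample. Multiplication by an integer $q\geq1$
is \'etale, so the ideals and the classes $m_k$ are compatible with
pull-back by it. Since $[q]^*A=q^2A$ and $\kappa$ is independent of the
divisor, the theorems apply to $([q]^*X,[q]^*A)$ for large $q$. Divide
by $q^{2n}$. The nef case follows by continuity.

Now take $A=0$. As $TM$ is trivial, $\langle m_n\rangle=\mu(X)$. The
class $L$ is nef. So is $\xi$, because $\cT$ is an extension of trivial
bundles. Hence
\[
\langle Lm_{n-1}\rangle=\sum_{i=0}^{n-2}R\cdot L^{i+1}\xi^{n-2-i}\geq0,
\]
and Theorem~\ref{t:adjoint} gives
$\chi(L\otimes\cO_M/\cA)\leq2\mu(X)/n!$.

For $G=\widetilde X$, the left side is
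$\chi(\omega_X)-\chi(\omega_{\widetilde X})$ by \eqref{f:adjoint}. For
$G=E$, use $\deg T^{\rm vir}_{0*}(X)=\chi(\cO_X)$ and the additivity
formula $\deg T_{0*}(X)=\chi(\cO_M)-\chi(\cO_Y(-E))$. Serre duality then
gives
\[
\deg\mathcal M_{0*}(X)=\chi(\cO_Y(-E))-\chi(L^{-1})
=(-1)^{n-1}\chi(L\otimes\cO_M/\cA).\qedhere
\]
\end{proof}

\end{document}
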